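\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\bk}{\overline{\kappa}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Askey--Wilson algebra and modular symmetry]
{A Characterization of the Askey--Wilson Algebra\\ by Its Modular Symmetry}
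\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be an algebraically closed field, and let $q\in\F$ be nonzero and not a root of unity. Let $T$ be the algebra of $q^2$-difference operators with Laurent polynomial coefficients, also known as the quantum torus. We consider an arbitrary finitely generated subalgebra $R$ of $T$ that has the same division ring of fractions as $T$. We show that if the automorphism group of $R$ is not virtually solvable, then either $R=T$, or $R$ has finite codimension in the endomorphism algebra of a right ideal of a central quotient of the universal Askey--Wilson algebra. The second alternative holds whenever the modular group $\PSL_2(\Z)$ acts faithfully on $R$. Thus the Askey--Wilson relations can be recovered from the modular symmetry. It follows that the automorphism group of every such $R$ satisfies the Tits alternative. Along the way we show that if the automorphism group has no finite orbit on discrete valuations, then $R$ is noetherian and is equivalent to an order defined by explicit divisibility conditions.
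\end{abstract}

\subjclass[2020]{33D80, 16W20, 16S38}
\maketitle

\section{Introduction}

The Askey--Wilson algebra was discovered by Zhedanov \cite{Zh}. It encodes the recurrence and the $q$-difference equation of the Askey--Wilson polynomials. It governs Leonard pairs \cite{TV}, and it occurs in connection with double affine Hecke algebras \cite{Koo,Ob}, quantum groups and skein algebras \cite{avatars}, and mirror symmetry \cite{Bou}. In \cite{Ter} Terwilliger turned its three scalar parameters into central elements and obtained the universal Askey--Wilson algebra $\Delta$. Symmetry was one of his reasons for doing so, and he proved that $\PSL_2(\Z)$ acts faithfully on $\Delta$ \cite[Theorem~3.13]{Ter}.

Leonard's theorem \cite{Leo} singles out the Askey--Wilson polynomials and their relatives by a duality property. Our purpose is to show that the Askey--Wilson algebra is singled out by its modular symmetry. We start with an algebra of $q$-difference operators that has any finite number of generators, of any orders, and about whose relations nothing is known. We assume that it has many automorphisms, and we derive the Askey--Wilson relations.

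Throughout the paper $\F$ is an algebraically closed field of any characteristic, and $q\in\F$ is nonzero and not a root of unity. All algebras are associative unital $\F$-algebras, subalgebras contain the unit, and automorphisms are $\F$-linear.

\begin{Definition}[{\cite[Definitions~1.2, 1.3]{Ter}}]\label{def:Delta}
The algebra $\Delta$ has generators $A,B,C,\alpha,\beta,\gamma$, of which the last three are central, and relations
\begin{gather}\label{eq:AW}
\begin{gathered}
A+\frac{qBC-q^{-1}CB}{q^2-q^{-2}}=\frac{\alpha}{q+q^{-1}},\qquad
B+\frac{qCA-q^{-1}AC}{q^2-q^{-2}}=\frac{\beta}{q+q^{-1}},\\
C+\frac{qAB-q^{-1}BA}{q^2-q^{-2}}=\frac{\gamma}{q+q^{-1}}.
\end{gathered}
\end{gather}
\end{Definition}

By \cite[Corollary~8.3]{Ter} the center of $\Delta$ is generated by $\alpha,\beta,\gamma$ and
\[
\Omega=qABC+q^2A^2+q^{-2}B^2+q^2C^2-qA\alpha-q^{-1}B\beta-qC\gamma .
\]

\begin{Definition}\label{def:special}
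By a \emph{special Askey--Wilson algebra} we mean a quotient of $\Delta$ obtained by setting each of $\alpha,\beta,\gamma,\Omega$ equal to a scalar.
\end{Definition}

Here is the class of algebras within which we work.

\begin{Definition}\label{def:order}
Let $T$ be the algebra with generators $x^{\pm1},y^{\pm1}$ and relation $yx=q^2xy$. It is a simple noetherian domain. Let $D$ be its division ring of fractions. A subalgebra $R$ of $D$ is an \emph{order} if every element of $D$ is both a left and a right fraction of elements of $R$. Orders $R,S$ are \emph{equivalent} if $d_1Rd_2\subseteq S$ and $d_3Sd_4\subseteq R$ for some nonzero $d_i\in D$. A \emph{Laurent order} is a finitely generated order contained in $T$.
\end{Definition}

Since $T$ has polynomial growth, its subalgebras are Ore domains \cite[Chapter~4]{KL}. So a subalgebra of $T$ is an order as soon as it generates $D$ as a division ring. Examples of Laurent orders include the quantum plane, the $q$-Weyl algebra, the quotients of $U_q(\mathfrak{sl}_2)$ by central characters, the quantum generalized Weyl algebras, and the quantum cluster algebras of rank two. A Laurent order need not be noetherian.

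We now describe our results. Let $R$ be a Laurent order such that $\Aut(R)$ is not virtually solvable. In Theorem~\ref{thm:main} we show that one of the following holds:
\begin{enumerate}
\item[$(i)$] $R=T$;
\item[$(ii)$] $R$ is equivalent to a special Askey--Wilson algebra $S\subseteq T$, and $R$ is isomorphic to a subalgebra of finite codimension in $\End_S(M)$ for a right ideal $M$ of $S$.
\end{enumerate}
In case $(ii)$ there is a homomorphism $\Aut(R)\to\PSL_2(\Z)$ whose kernel has order at most $4$. We show that case $(ii)$ occurs, and that it holds whenever $\PSL_2(\Z)$ acts faithfully on $R$. On the way we prove Theorem~\ref{thm:mobile}, which describes the Laurent orders whose automorphism group has no finite orbit on discrete valuations. We do not treat orders that lie in no quantum torus, and we do not determine which right ideals $M$ occur. These questions are recorded in the last section.

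The closest earlier result is commutative. Abboud \cite{Ab} proved that a smooth affine surface with a non-elementary automorphism group, which can be completed by a cycle of rational curves, is the algebraic torus or a cubic surface of Markov type. See \cite{CPS,El} for the automorphisms of these cubics. Theorem~\ref{thm:main} is a noncommutative counterpart, in which no smoothness, normality, chain condition or compactification is assumed. On the noncommutative side, automorphism groups have been found for particular families \cite{AC,BRT,SV}. Arbitrary orders have been studied in the Sklyanin algebra by Rogalski, Sierra and Stafford \cite{RSS}.

We borrow several ideas. The use of Laurent series to study $\Aut(D)$ goes back to Alev and Dumas \cite{AD} and to Artamonov and Cohn \cite{ArC}. The algebras of Section~\ref{sec:seed} are modeled on the quantum upper cluster algebras of Berenstein and Zelevinsky \cite{BZ}. The flat functions of Section~\ref{sec:mon} express the integral affine structure of Gross, Hacking and Keel \cite{GHK}. It is known in that setting that monodromy $-1$ belongs to the cubic surface \cite{Man}, and Bousseau \cite{Bou} has quantized the surfaces in question. Our task is to extract such a structure from an arbitrary Laurent order, and to show that it determines the order up to equivalence.

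\section{An action of $\Aut(D)$ on $\R^2$}

For $m=(i,j)\in\Z^2$ write $X^m=x^iy^j$. These monomials form a basis for $T$, and
\[
X^nX^m=q^{2\det(m,n)}X^mX^n .
\]
For $w\in\R^2$ and nonzero $f=\sum\xi_mX^m$ in $T$, put $\deg_wf=\max\{w\cdot m\mid\xi_m\ne0\}$. This function extends to $D$, with $\deg_w0=-\infty$ and
\begin{equation}\label{eq:deg}
\deg_w(dd')=\deg_wd+\deg_wd',\qquad \deg_w(d+d')\le\max(\deg_wd,\deg_wd').
\end{equation}
For nonzero $d\in D$ define $h_d:\R^2\to\R$ by $h_d(w)=\deg_wd$. For $d\in T$ this is the support function of the Newton polygon of $d$.

\begin{Lemma}\label{lem:val}
Let $v:D\setminus\{0\}\to\R$ satisfy \eqref{eq:deg} and vanish on $\F\setminus\{0\}$. Then $v=\deg_w$, where $w=(v(x),v(y))$.
\end{Lemma}

\begin{proof}
Let $0\ne f\in T$. Clearly $v(f)\le\deg_wf$. The monomials are eigenvectors for conjugation by $x$ and by $y$, with distinct pairs of eigenvalues. So each term of $f$ is a linear combination of conjugates of $f$. Since $v$ is invariant under conjugation, $\deg_wf\le v(f)$.
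\end{proof}

Call $w\in\R^2$ \emph{irrational} if its coordinates are linearly independent over $\mathbb Q$. For such $w$ and nonzero $d\in D$, there is a unique term $\xi X^m$ with $\deg_w(d-\xi X^m)<\deg_wd$. We denote it by $\lt_wd$, and call $m$ the \emph{exponent} of $d$ at $w$. Viewed as a linear form, $m$ agrees with $h_d$ near $w$. If $d,d'$ have exponents $m,n$ at $w$, then
\begin{equation}\label{eq:comm}
\lt_w(d'd)=q^{2\det(m,n)}\lt_w(dd').
\end{equation}

By a \emph{PL function} we mean a continuous function on $\R^2$ that is linear on each sector of some subdivision by finitely many rational rays. It is \emph{integral} if its linear pieces have integer coefficients. Each $h_d$ is an integral PL function. Let $\cP$ be the set of primitive vectors in $\Z^2$.

\begin{Lemma}\label{lem:act}
The group $\Aut(D)$ acts on $\R^2$ so that $\deg_{gw}(gd)=\deg_wd$. Each $g$ acts as an orientation preserving homeomorphism, given by elements of $\SL_2(\Z)$ on finitely many rational sectors. In particular $g\cP=\cP$.
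\end{Lemma}

\begin{proof}
The action exists by Lemma~\ref{lem:val}, and $gw=(h_{g^{-1}x}(w),h_{g^{-1}y}(w))$. Applying \eqref{eq:comm} to $g^{-1}x$ and $g^{-1}y$, we find that every linear piece has determinant $1$.
\end{proof}

For each $w\in\cP$ fix $w'\in\Z^2$ with $\det(w,w')=1$. For a PL function $h$ define
\[
\partial_w^{\pm}h=\lim_{\epsilon\downarrow0}\frac{h(w\pm\epsilon w')-h(w)}{\epsilon},
\qquad \kappa_w(h)=\partial_w^+h+\partial_w^-h .
\]
The number $\kappa_w(h)$ is independent of $w'$, and is zero for almost all $w$. The function $h$ is convex near $w$ exactly when $\kappa_w(h)\ge0$.

\begin{Lemma}\label{lem:PL}
Let $h,k$ be PL functions.
\begin{enumerate}
\item[$(i)$] $\sum_{w\in\cP}\kappa_w(h)k(w)=\sum_{w\in\cP}\kappa_w(k)h(w)$.
\item[$(ii)$] If $h$ is integral and convex, then the number of monomials $f$ with $h_f\le h$ is
\[
1+\tfrac12\sum_{w\in\cP}\kappa_w(h)\bigl(h(w)+1\bigr).
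\]
\end{enumerate}
\end{Lemma}

\begin{proof}
$(i)$ Divide $\R^2$ into sectors spanned by bases $w_i,w_{i+1}$ of $\Z^2$, on which $h,k$ are linear. Write $w_{i-1}+w_{i+1}=e_iw_i$. Then $\kappa_{w_i}(h)=h(w_{i-1})+h(w_{i+1})-e_ih(w_i)$, which makes the symmetry evident.

$(ii)$ The function $h$ is the support function of a lattice polygon, possibly degenerate. The edge with outer normal $w$ has lattice length $\kappa_w(h)$. The assertion is Pick's formula.
\end{proof}

\section{Laurent series}

In this section we fix $w\in\cP$. Let $m,n$ be the basis of $\Z^2$ dual to $-w',w$, and put $z=z_w=X^m$ and $t=t_w=X^n$. Then $tz=q^2zt$, $\deg_wz=0$ and $\deg_wt=1$. For $a\in\F(z)$ write $a^{(j)}(z)=a(q^{2j}z)$, so that $t^ja=a^{(j)}t^j$. The completion of $D$ with respect to $\deg_w$ is the division ring $D_w$ of series
\[
\sum_{j\le N}a_j(z)t^j,\qquad a_j\in\F(z).
\]
Let $\lt_wd$ denote the top term of a nonzero $d\in D_w$. For nonzero $a\in\F(z)$, let $\nu(a)$ be the number of zeros minus the number of poles of $a$ in $\F\setminus\{0\}$. If $d\in D$ and $\lt_wd=a(z)t^j$, then
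\begin{equation}\label{eq:local}
h_d(w)=j,\qquad \partial_w^+h_d=-\ord_{z=0}a,\qquad \kappa_w(h_d)=\nu(a).
\end{equation}
This is clear for $d\in T$, and follows in general by taking fractions. Below, a \emph{monomial in $z$} means a nonzero scalar times an integer power of $z$.

\begin{Lemma}\label{lem:normal}
Let $g\in\Aut(D)$ and $v=g^{-1}w$. Then $g$ extends to a degree preserving isomorphism $D_v\to D_w$. There exist nonzero $\xi\in\F$ and $\varphi\in\F(z)$, and $u\in D_w$ with $\lt_wu=1$, such that
\[
g(z_v)=u\,\xi z\,u^{-1},\qquad g(t_v)=u\,\varphi t\,u^{-1}.
\]
\end{Lemma}

\begin{proof}
The extension exists by continuity. Put $Z=g(z_v)$ and $U=g(t_v)$. These have degrees $0$ and $1$, and $UZ=q^2ZU$. So $a=\lt_wZ$ satisfies $a^{(1)}=q^2a$, which forces $a=\xi z$. Suppose $Z=\xi z+bt^{-j}+\cdots$ with $j\ge1$. Then
\[
(1+ct^{-j})^{-1}Z(1+ct^{-j})=\xi z+\bigl(b+(1-q^{-2j})\xi zc\bigr)t^{-j}+\cdots ,
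\]
and a suitable $c\in\F(z)$ removes the term in $t^{-j}$. Repeating this step, we obtain $u$ with $u^{-1}Zu=\xi z$. The relation $UZ=q^2ZU$ now shows that $u^{-1}Uu$ involves only the first power of $t$.
\end{proof}

\begin{Lemma}\label{lem:trace}
Suppose $g\in\Aut(D)$ fixes $w$. Then no $d\in D$ satisfies $gd=d+1$.
\end{Lemma}

\begin{proof}
Let $\tau(\sum a_jt^j)$ be the constant term in the expansion of $a_0$ at $z=0$. This constant term is unchanged when $z$ is rescaled. It follows that $\tau(dd')=\tau(d'd)$ on $D_w$, and then Lemma~\ref{lem:normal} gives $\tau\circ g=\tau$. But $\tau(1)=1$.
\end{proof}

\section{Finite orbits}

Let $R$ be a Laurent order and put $G=\Aut(R)$. Every element of $G$ extends uniquely to $D$, so $G$ acts on $\R^2$. Let $K$ be the kernel of this action. In this section we dispose of the case in which $G$ has a finite orbit on $\cP$.

\begin{Lemma}\label{lem:K}
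If $g\in K$ satisfies $\lt_w(gd)=\lt_wd$ for all nonzero $d$ and all irrational $w$, then $g=1$. The group $K$ is abelian.
\end{Lemma}

\begin{proof}
Let $g$ be as stated, and let $0\ne f\in R$. The monomials of $gf-f$ lie in the Newton polygon of $f$, and none is a vertex. So $g-1$ lowers the number of lattice points in the Newton polygon, and is therefore locally nilpotent on $R$. If $g\ne1$, there exists $f\in R$ such that $e=gf-f$ is nonzero and fixed by $g$. Then $g(e^{-1}f)=e^{-1}f+1$, contrary to Lemma~\ref{lem:trace}.

An arbitrary $g\in K$ multiplies $\lt_wd$ by a scalar that depends only on $g$, $w$ and the exponent of $d$. So the first assertion applies to every commutator in $K$.
\end{proof}

\begin{Lemma}\label{lem:stab}
The stabilizer in $G/K$ of any $w\in\cP$ is cyclic.
\end{Lemma}

\begin{proof}
Send an element of the stabilizer to its linear piece on the counterclockwise side of $w$. This is a homomorphism into the stabilizer of $w$ in $\SL_2(\Z)$, which is cyclic. Let $g$ be in the kernel, and suppose $g\notin K$. Then there exists $v\in\cP$ such that $g$ is the identity on one side of $v$ and a nontrivial shear on the other side. So for some integer $e\ne0$ we have $\kappa_v(h\circ g)=\kappa_v(h)+e\,h(v)$ for all PL functions $h$. For nonzero $f\in R$ this gives
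\[
\kappa_v(h_{g^{-n}f})=\kappa_v(h_f)+ne\,h_f(v),\qquad n\in\Z .
\]
The left side is nonnegative, because $g^{-n}f\in T$. Therefore $\deg_v$ vanishes on $R\setminus\{0\}$. This is impossible since $R$ is an order.
\end{proof}

\begin{Definition}
A Laurent order $R$ is \emph{mobile} if every orbit of $\Aut(R)$ on $\cP$ is infinite.
\end{Definition}

\begin{Corollary}\label{cor:mobile}
If $R$ is not mobile, then $\Aut(R)$ is virtually solvable.
\end{Corollary}

\begin{proof}
Some $w\in\cP$ has a stabilizer of finite index. Apply Lemmas~\ref{lem:K} and~\ref{lem:stab}.
\end{proof}

\section{Seeds and the algebra $S$}\label{sec:seed}

Next we introduce the algebras with which a mobile order will be compared. For $w\in\cP$ and nonzero $\varphi\in\F(z)$, let $O_w(\varphi)$ be the subalgebra of $D_w$ consisting of the series
\[
\sum_{j\le N}a_j(z)(\varphi t)^j,\qquad a_j\in\F[z,z^{-1}].
\]
For $j>0$ we have $(\varphi t)^j=\varphi^{(0)}\varphi^{(1)}\cdots\varphi^{(j-1)}t^j$.

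\begin{Definition}\label{def:seed}
A \emph{seed} is a family of polynomials $p_w\in\F[z_w]$, $w\in\cP$, with nonzero constant terms, almost all equal to $1$. Given a seed, put
\[
n_w=\deg p_w,\qquad S_w=T\cap O_w(p_w),\qquad S=\bigcap_{w\in\cP}S_w .
\]
\end{Definition}

Thus $S_w$ consists of the elements $\sum a_j(z)t^j$ of $T$ such that
\begin{equation}\label{eq:div}
p_w^{(0)}p_w^{(1)}\cdots p_w^{(j-1)}\ \text{ divides }\ a_j\qquad\text{for all } j>0 .
\end{equation}

\begin{Definition}
Given a seed and a PL function $h$, put $\bk_w(h)=\kappa_w(h)-n_wh(w)$. We say that $h$ is \emph{flat at $w$} if $\bk_w(h)=0$, and \emph{admissible} if $\bk_w(h)\ge0$ for all $w\in\cP$. Define
\[
\langle h,k\rangle=\sum_{w\in\cP}\bk_w(h)k(w).
\]
\end{Definition}

This bilinear form is symmetric by Lemma~\ref{lem:PL}$(i)$. Sums and maxima of admissible functions are admissible. By \eqref{eq:local}, if $\nu(\varphi)=n_w$ then
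\begin{equation}\label{eq:bk}
\lt_wd=a(z)(\varphi t)^j\quad\Longrightarrow\quad\bk_w(h_d)=\nu(a).
\end{equation}
In particular, $h_s$ is admissible for every nonzero $s\in S$.

\section{The seed of a mobile order}

Until the end of Section~\ref{sec:RS}, we fix a mobile Laurent order $R$ and put $G=\Aut(R)$. Let $V$ be a finite set of nonzero generators for $R$. For any finite set $W$ of nonzero elements of $D$, write $h_W=\max_{f\in W}h_f$.

\begin{Lemma}\label{lem:pos}
We have $h_V(w)>0$ for all $w\ne0$.
\end{Lemma}

\begin{proof}
The set where $h_V\le0$ is a rational convex cone, different from $\R^2$. It consists of the $w$ for which $\deg_w\le0$ on $R$, so it is $G$-invariant. If it is nonzero, then its boundary consists of one or two rational rays. These give a finite orbit on $\cP$.
\end{proof}

\begin{Lemma}\label{lem:frame}
For each $w\in\cP$ there is a nonzero $\varphi_w\in\F(z)$ such that
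\begin{enumerate}
\item[$(i)$] $R\subseteq u\,O_w(\varphi_w)\,u^{-1}$ for some $u\in D_w$ with $\lt_wu=1$;
\item[$(ii)$] for some $f\in R$ and $e>0$, the term $\lt_wf$ is a monomial in $z$ times $(\varphi_wt)^e$.
\end{enumerate}
It is unique up to a monomial in $z$, and can be taken to be $1$ for almost all $w$.
\end{Lemma}

\begin{proof}
For almost all $v\in\cP$, the top coefficient of each element of $V$ is a monomial in $z_v$. For these $v$ we may take $\varphi_v=1$ and $u=1$, by Lemma~\ref{lem:pos}.

Suppose that $\varphi_v$ satisfies $(i)$, $(ii)$ at $v$, and that $w=gv$ with $g\in G$. In the notation of Lemma~\ref{lem:normal},
\begin{equation}\label{eq:transport}
g(\varphi_vt_v)=u\,\varphi_v(\xi z)\varphi(z)t\,u^{-1}.
\end{equation}
Since $gR=R$, the function $\varphi_v(\xi z)\varphi(z)$ satisfies $(i)$, $(ii)$ at $w$. All orbits are infinite, so this proves existence for every $w$.

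Suppose $\varphi_w$ and $\psi\varphi_w$ both satisfy $(i)$, $(ii)$. Taking powers, we may use the same $e$ for both. Condition $(ii)$ for each of them and condition $(i)$ for the other show that $\psi^{(0)}\cdots\psi^{(e-1)}$ and its inverse are Laurent polynomials. The divisors on $\F\setminus\{0\}$ form a free module over the group ring of $q^{2\Z}$, and this ring is a domain. So $\psi$ has divisor zero there, and is a monomial.
\end{proof}

By $(ii)$ and $R\subseteq T$, the product $\varphi_w^{(0)}\cdots\varphi_w^{(e-1)}$ is a Laurent polynomial. So the sum of the orders of $\varphi_w$ over any coset of $q^{2\Z}$ in $\F\setminus\{0\}$ is nonnegative. Choose a monic polynomial $p_w$ with nonzero constant term that has the same sums, and has at most one root in each coset. We call $(p_w)$ a \emph{seed of $R$}, and from now on we use the notation of Section~\ref{sec:seed} for this seed. Note that $n_w=\nu(\varphi_w)$.

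Up to a monomial, $\varphi_w=p_w\psi^{(1)}/\psi$ for some $\psi\in\F(z)$. Then $O_w(\varphi_w)=\psi^{-1}O_w(p_w)\psi$. Therefore
\begin{equation}\label{eq:formal}
R\subseteq u\,O_w(p_w)\,u^{-1}\qquad\text{for some $u\in D_w$ of degree $0$.}
\end{equation}

\begin{Lemma}\label{lem:inv}
The function $h_f$ is admissible for every nonzero $f\in R$. Moreover $\bk_{gv}(h\circ g^{-1})=\bk_v(h)$ for all $g\in G$, $v\in\cP$ and integral PL functions $h$.
\end{Lemma}

\begin{proof}
The first assertion follows from \eqref{eq:bk} and Lemma~\ref{lem:frame}$(i)$. If $\lt_vd=a(z_v)(\varphi_vt_v)^j$ and $w=gv$, then by \eqref{eq:transport} the term $\lt_w(gd)$ is a monomial times $a(\xi z)(\varphi_wt)^j$. So the second assertion holds for $h=h_d$. Near $v$, every integral PL function agrees with $h_d$ for some $d=z_v^i(1+z_v)^kt_v^j$ with $i,j,k\in\Z$.
\end{proof}

The element $u$ in \eqref{eq:formal} is only a formal series, and its coefficients may have infinitely many poles in all. Our next goal is to replace \eqref{eq:formal} by an inclusion inside $D$.

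\begin{Lemma}\label{lem:pass}
For each $w\in\cP$ there is a nonzero $P\in\F[z]$ such that $PRP\subseteq S_w$.
\end{Lemma}

\begin{proof}
Let $\zeta$ be a root of $p_w$, of multiplicity $c$, and put $\Lambda=\F[z]/(z-\zeta)^c$. To $r=\sum r_j(z)t^j$ in $T$ we attach the banded matrix over $\Lambda$ with entries
\[
r[k,l]=r_{l-k}(q^{2k}z),\qquad k,l\in\Z .
\]
This is an algebra homomorphism. The matrices act on the right on row vectors in $\Lambda^{\Z}$. Let $\mathcal V_k$ be the set of row vectors whose entries beyond position $k$ are zero.

Pick $f\in R$ of degree $e>0$. Choose $N\ge1$ such that $f[k,k+e]$ is a unit whenever $|k|\ge N$. By triangularity, $\mathcal V_kf=\mathcal V_{k+e}$ for $k\le-N$. Also, if the last nonzero entry of a vector $v$ is in position $l\ge N$, then that of $vf$ is in position $l+e$. We claim that
\begin{equation}\label{eq:block}
r[k,l]=0\qquad\text{for } r\in R,\quad k\le-N,\quad l\ge N .
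\end{equation}

Suppose not. Fix offending $r,k,l$, with $l$ as large as possible for this $r$ and $k$. For $n\ge1$ put $s=f^nrf^n\in R$. There exists $v\in\mathcal V_{k-ne}$ such that $vf^n$ is the $k$th unit vector. Then $vs$ has a nonzero entry in position $l'=l+ne$. Hence $s[k',l']\ne0$ for some $k'\le k-ne$. Put $j=l'-k'$, and note that $j\ge2ne=\deg_ws-\deg_wr$.

By \eqref{eq:formal} we have $s=us'u^{-1}$ with $s'=\sum s'_it^i\in O_w(p_w)$. Write $u=\sum_{a\ge0}u_at^{-a}$ and $u^{-1}=\sum_{b\ge0}u'_bt^{-b}$. Then
\[
s_j(q^{2k'}z)=\sum_{\substack{a,b\ge0\\ a+b\le\deg_wr}}
u_a(q^{2k'}z)\;s'_{j+a+b}(q^{2(k'-a)}z)\;u'_b(q^{2(l'+b)}z).
\]
The range of summation does not depend on $n$. As $n$ grows, $k'\to-\infty$ and $l'\to\infty$. So for large $n$ all the outer factors are regular at $z=\zeta$. Since $0\le a-k'<j+a+b$, each middle factor is a Laurent polynomial divisible by $p_w(z)$. Therefore $s[k',l']=0$. This contradiction proves \eqref{eq:block}.

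Choose $P$ to vanish to order at least $c$ at $q^{2k}\zeta$ for all $|k|<N$, and likewise for the other roots of $p_w$. For $r\in R$ and $k\le0<l$ we obtain
\[
(PrP)[k,l]=P(q^{2k}z)\,r[k,l]\,P(q^{2l}z)=0 .
\]
So for $j>0$ the coefficient of $t^j$ in $PrP$ vanishes to order at least $c$ at $q^{-2i}\zeta$ for $0\le i<j$. The roots of $p_w$ lie in distinct cosets of $q^{2\Z}$, so this is condition \eqref{eq:div}.
\end{proof}

\begin{Proposition}\label{prop:bounded}
There exist nonzero $d_1,d_2\in T$ such that $d_1Rd_2\subseteq S$. The algebra $S$ is an order.
\end{Proposition}

\begin{proof}
If $p_w=1$ then $S_w=T$. For each of the finitely many other $w$, let $P_w$ be as in Lemma~\ref{lem:pass}. Since $R$ is an order, finitely many nonzero right $R$-submodules of $D$ have nonzero intersection, and the same holds on the left. So we may choose nonzero $d_1,d_2\in R$ such that $d_1$ lies in every $P_wR$ and $d_2$ lies in every $RP_w$. Then $d_1Rd_2\subseteq P_wRP_w\subseteq S_w$.

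Given $d\in D$, write $d_1^{-1}dd_1=r_1r_2^{-1}$ with $r_1,r_2\in R$. Then $d=(d_1r_1d_2)(d_1r_2d_2)^{-1}$. Left fractions are obtained in the same way.
\end{proof}

\section{A finiteness property}

In this section we show that a submodule of $D$ is finitely generated whenever its degree functions are admissible up to a fixed error. We use Neumann's separation lemma \cite{Neu}: if a group acts on a set with all orbits infinite, and $Y$ is a finite subset, then $gY\cap Y=\varnothing$ for some group element $g$.

\begin{Lemma}\label{lem:W}
Let $I$ be a nonzero $G$-invariant two-sided ideal of $R$, possibly $R$ itself. There is a finite set $W\subseteq I\setminus\{0\}$ such that $H=h_W$ has the following properties.
\begin{enumerate}
\item[$(i)$] $H(w)>0$ for all $w\ne0$.
\item[$(ii)$] If $f\in W$, $w\in\cP$ and $h_f(w)=H(w)$, then $h_f$ is flat at $w$.
\item[$(iii)$] $H$ is admissible and $\langle H,H\rangle>0$.
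\end{enumerate}
\end{Lemma}

\begin{proof}
Pick a nonzero $r\in I$ and let $U=\{rf^n\mid f\in V\}$. By Lemma~\ref{lem:pos}, for large $n$ the function $h_U=h_r+nh_V$ is positive away from the origin. Choose $c$ so large that the finite set $Y=\{w\in\cP\mid h_U(w)\le c\}$ contains every $w$ at which some $h_f$, $f\in U$, is not flat. Choose $g\in G$ with $gY\cap Y=\varnothing$, and put $W=U\cup gU$. Then $H=\max(h_U,h_U\circ g^{-1})$, and $(i)$ holds.

Let $f\in U$. If $h_f$ is not flat at $w$, then $w\in Y$ and $g^{-1}w\notin Y$, so $h_f(w)\le c<H(w)$. If $h_{gf}$ is not flat at $w$, then $g^{-1}w\in Y$ by Lemma~\ref{lem:inv}. In this case $w\notin Y$, so $h_{gf}(w)\le c<H(w)$. This gives $(ii)$.

The function $H$ is a maximum of admissible functions. For any $w\in\cP$ we have $\bk_w(h_{1+z})=1$, and $1+z$ is a fraction of elements of $R$. So some $h_f$ with $f\in R$ is not flat at $w$. Then $\langle H,h_f\rangle=\langle h_f,H\rangle>0$. Hence $H$ is not flat everywhere, and $(iii)$ follows from $(i)$.
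\end{proof}

\begin{Proposition}\label{prop:fg}
Let $W$ be as in Lemma~\ref{lem:W}, and let $R_0$ be the subalgebra generated by $W$. Let $M$ be a left or right $R_0$-submodule of $D$. Suppose there is an integral PL function $h_0$ such that $h_m+h_0$ is admissible for all nonzero $m\in M$. Then $M$ is finitely generated over $R_0$.
\end{Proposition}

\begin{proof}
We treat left modules; the argument on the right is the same. Choose $w_1,\dots,w_s\in\cP$ in cyclic order, with consecutive angles less than $\pi$, including every $w$ at which $n_w\ne0$ or $\kappa_w(H)\ne0$. For nonzero $m\in M$ put
\[
k_m=h_m+h_0,\qquad \lambda(m)=\max_i\frac{k_m(w_i)}{H(w_i)},
\]
and let $i(m)$ be the least index at which the maximum is attained. Between consecutive $w_i$ the function $k_m$ is convex and $H$ is linear. So $k_m\le\lambda(m)H$ everywhere. Therefore
\[
0\le\langle k_m,H\rangle=\langle H,k_m\rangle\le\lambda(m)\langle H,H\rangle ,
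\]
and so $\lambda(m)\ge0$.

Abbreviate $w=w_{i(m)}$ and $\lambda=\lambda(m)$. We have $k_m\le\lambda H$ with equality at $w$, so $\partial_w^{\pm}k_m\le\lambda\,\partial_w^{\pm}H$. Combining this with $\bk_w(k_m)\ge0$ we get
\begin{equation}\label{eq:cone}
\lambda\bigl(n_wH(w)-\partial_w^-H\bigr)\le\partial_w^+k_m\le\lambda\,\partial_w^+H .
\end{equation}
In other words, the lattice point $e(m)=(k_m(w),\partial_w^+k_m)$ lies in the cone spanned by
\[
e_+=\bigl(H(w),\partial_w^+H\bigr),\qquad e_-=\bigl(H(w),\,n_wH(w)-\partial_w^-H\bigr).
\]
Choose $f_{\pm}\in W$ such that $h_{f_\pm}$ agrees with $H$ at $w\pm\epsilon w'$ for small $\epsilon\ge0$. By Lemma~\ref{lem:W}$(ii)$, $h_{f_-}$ is flat at $w$. Hence $(h_{f_\pm}(w),\partial_w^+h_{f_\pm})=e_\pm$. It follows that
\[
i(f_\pm m)=i(m),\qquad e(f_\pm m)=e(m)+e_\pm .
\]

For each $i$, the set $\{e(m)\mid i(m)=i\}$ is thus a set of lattice points in the cone spanned by $e_+,e_-$, closed under adding $e_+$ and $e_-$. By Dickson's lemma it is generated under these additions by finitely many points. Consequently $M$ has a finitely generated submodule $M'$ with the following property: for each nonzero $m\in M$ there exists $m'\in M'$ with $i(m')=i(m)$ and $e(m')=e(m)$.

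For such $m,m'$ we have $\lambda(m')=\lambda(m)$. By \eqref{eq:local} their top terms at $w$ have the same degree in $t$ and the same order at $z=0$. Choose $\xi\in\F$ so that the lowest powers of $z$ in these terms cancel in $m-\xi m'$. Then either $m-\xi m'=0$, or the triple
\[
\bigl(\lambda(m),\,-i(m),\,\partial^+_{w_{i(m)}}k_m\bigr)
\]
decreases lexicographically when $m$ is replaced by $m-\xi m'$. The numbers $\lambda(m)$ are nonnegative with bounded denominators. By this and \eqref{eq:cone}, only finitely many triples lie below a given one. By induction $M=M'$.
\end{proof}

\begin{Corollary}\label{cor:fg}
The algebra $R$ is left and right noetherian. If $M$ is a left or right $R$-submodule of $D$ and $dMd'\subseteq S$ for some nonzero $d,d'\in D$, then $M$ is finitely generated.
\end{Corollary}

\begin{proof}
Take $I=R$, and apply Proposition~\ref{prop:fg} with $h_0=0$ and with $h_0=h_d+h_{d'}$.
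\end{proof}

\section{Comparing $R$ with $S$}\label{sec:RS}

\begin{Definition}\label{def:E}
Let $E$ be the set of $d\in D$ such that $RdR$ is finitely generated both as a left and as a right $R$-module.
\end{Definition}

Sums and products of bimodules that are finitely generated on both sides have the same property. So do their subbimodules, since $R$ is noetherian. Hence $E$ is a subalgebra of $D$. It contains $R$ and is $G$-invariant.

\begin{Lemma}\label{lem:E}
The algebra $E$ is finitely generated as a left and as a right $R$-module. It has a nonzero two-sided ideal $I$ of finite codimension with $I\subseteq R$.
\end{Lemma}

\begin{proof}
Let $0\ne d\in E$ and $w\in\cP$. Since $RdR$ is finitely generated on the right, there is a nonzero $r\in R$ with $rRdR\subseteq R$. Write
\[
\lt_wr=a(z)(\varphi_wt)^i,\qquad \lt_wd=b(z)(\varphi_wt)^j ,
\]
and let $f,e$ be as in Lemma~\ref{lem:frame}$(ii)$. For all $n\ge0$ we have $rf^nd\in R$, so $ab^{(i+ne)}$ is a Laurent polynomial. A nonzero pole of $b$ would therefore force $a$ to have infinitely many zeros. So $b$ is a Laurent polynomial, and $h_d$ is admissible by \eqref{eq:bk}. The first assertion now follows from Proposition~\ref{prop:fg}.

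Consequently $rE\subseteq R$ and $Er'\subseteq R$ for some nonzero $r,r'\in R$. Let $I$ be the largest two-sided ideal of $E$ contained in $R$. It is nonzero since it contains $Er'rE$, and it is $G$-invariant. Choose $W\subseteq I$ as in Lemma~\ref{lem:W}. By Proposition~\ref{prop:fg}, $E$ is finitely generated over $R_0\subseteq\F1+I$. So $E/I$ has finite dimension.
\end{proof}

\begin{Theorem}\label{thm:mobile}
Let $R$ be a mobile Laurent order, and let $S$ be the algebra attached to a seed of $R$. Then the following hold.
\begin{enumerate}
\item[$(i)$] $R$ is noetherian, and $R$, $S$ are equivalent orders.
\item[$(ii)$] $R$ has finite codimension in $E$, and every automorphism of $R$ extends to $E$.
\item[$(iii)$] $E$ is isomorphic to $\End_S(M)$ for a nonzero right ideal $M$ of $S$.
\item[$(iv)$] If $n_w=0$ for all $w$, then $R=T$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part $(ii)$ follows from Lemma~\ref{lem:E}. By Lemma~\ref{lem:E} and Proposition~\ref{prop:bounded} there are nonzero $d,d'\in D$ with $dEd'\subseteq S$. Put $N=Ed'S$. Then $M=dN$ is a nonzero right ideal of $S$.

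$(i)$ By Corollary~\ref{cor:fg}, $R$ is noetherian and $N$ is a finitely generated left $R$-module. So $Nd''\subseteq R$ for some nonzero $d''$, and hence $d'Sd''\subseteq R$. The other inclusion is Proposition~\ref{prop:bounded}.

$(iii)$ Since $S$ is an order, $\End_S(M)$ is isomorphic to $E'=\{e\in D\mid eN\subseteq N\}$. Clearly $E\subseteq E'$. Also $dE'd'\subseteq dN\subseteq S$. By Corollary~\ref{cor:fg}, $E'$ is finitely generated over $R$ on both sides. Therefore $E'=E$.

$(iv)$ Here $S=T$, so $T\subseteq E$ by Corollary~\ref{cor:fg}. The ideal $I$ of Lemma~\ref{lem:E} is then a nonzero ideal of the simple algebra $T$. So $T=I\subseteq R$.
\end{proof}

\section{The monodromy of a seed}\label{sec:mon}

We now ask which seeds are compatible with a large automorphism group. Fix any seed. Let $\mathcal U$ be the universal cover of $\R^2\setminus\{0\}$. By a \emph{flat function} we mean a function on $\mathcal U$ that is locally a PL function and is flat at every lift of every $w\in\cP$.

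When a flat function crosses $w$ counterclockwise, its linear piece changes from $\ell$ to $\ell+n_w\ell(w)\det(w,\,\cdot\,)$. This transformation lies in $\SL_2(\Z)$. So a linear form on a small sector extends to a unique flat function. The integral flat functions form a lattice $L$ of rank two. For $\ell,\ell'\in L$, the determinant $\det(\ell,\ell')$ of their linear pieces is the same on every sector. The generating deck transformation of $\mathcal U$ acts on $L$ by an element $\mu\in\SL(L)$, called the \emph{monodromy}.

Let $L_\R=L\otimes\R$. Evaluation gives a map
\[
\Phi:\mathcal U\to L_\R^*\setminus\{0\}.
\]
It is homogeneous and locally an orientation preserving homeomorphism. So a continuous choice of $\arg\Phi$ is a strictly increasing function of the angle on $\mathcal U$. If $\mu=\pm1$, then one circuit around the origin increases $\arg\Phi$ by $k\pi$, for some integer $k\ge1$.

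\begin{Definition}
We call the seed a \emph{half-turn seed} if $\mu=-1$ and $k=1$.
\end{Definition}

\begin{Lemma}\label{lem:angle}
Suppose $\mu=\pm1$. Then either $n_w=0$ for all $w$, or the seed is a half-turn seed.
\end{Lemma}

\begin{proof}
Choose a nonzero $\ell\in L_\R$ that does not vanish at any $w$ with $n_w\ne0$. Its zeros divide one circuit into $k$ sectors. On each of them $|\ell|$ is positive in the interior and zero on the two boundary rays. It is locally convex in the interior, because $\kappa_w(|\ell|)=n_w|\ell(w)|\ge0$. This is impossible if the angle of the sector is less than $\pi$. If the angle equals $\pi$, then $|\ell|$ is a homogeneous convex function on a half-plane that vanishes on the boundary line. Such a function is linear, so $n_w=0$ inside the sector. The $k$ angles add up to $2\pi$. So either $k=1$, or $k=2$ and all $n_w$ vanish.
\end{proof}

\begin{Lemma}\label{lem:central}
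Let $R$ be a mobile Laurent order such that $\Aut(R)$ is not solvable. Then a seed of $R$ has $\mu=\pm1$.
\end{Lemma}

\begin{proof}
Let $\widetilde G$ be the group of all lifts to $\mathcal U$ of the maps in $G/K$. These lifts commute with the deck transformations, and by Lemma~\ref{lem:inv} they act on $L$. A lift that acts trivially on $L$ preserves $\Phi$. So it shifts $\arg\Phi$ by a multiple of $2\pi$, and it is determined by this shift. Thus the kernel of the action on $L$ is cyclic. If $\mu$ is not a scalar, then its centralizer in $\mathrm{GL}(L)$ is abelian. In that case $\widetilde G$ is solvable, and so is $G$ by Lemma~\ref{lem:K}.
\end{proof}

\begin{Example}\label{ex}
Let $w_1=(1,0)$, $w_2=(0,1)$, $w_3=(-1,-1)$. Take a seed with $n_w=2$ for these three vectors and $n_w=0$ otherwise. Let $h$ be linear between consecutive $w_i$, with $h(w_1)=0$ and $h(w_2)=h(w_3)=1$. Then $\kappa_{w_i}(h)=2$ for all $i$, so $h$ is flat at $w_2$ and $w_3$. Also $\partial^{\pm}_{w_1}h=1$, so the flat continuation of $h$ across $w_1$ is $-h$. We obtain a flat function that has one zero in each circuit and is negated by $\mu$. Permuting the $w_i$ gives an independent one. So this is a half-turn seed.
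\end{Example}

\section{Half-turn seeds and the Askey--Wilson relations}

Throughout this section we fix a half-turn seed. Our goal is to identify its algebra $S$.

The map $\Phi$ identifies $\R^2$ with $L_\R^*/\pm1$, and $\Z^2$ with $L^*/\pm1$. A PL function $h$ on $\R^2$ becomes an even PL function on $L_\R^*$. Flat functions become linear, so the numbers $\bk_w(h)$ become the numbers $\kappa$ of this even function. In particular, for nonzero $s\in S$ the function $h_s$ becomes the support function of a centrally symmetric lattice polygon $N(s)\subseteq L_\R$, possibly degenerate. We have $N(ss')=N(s)+N(s')$. If $N(s)=\{0\}$ then $h_s=0$, so $s$ is a scalar.

For a primitive $\ell\in L$, the function $|\ell|$ is well defined on $\R^2$ and corresponds to the segment $[-\ell,\ell]$. It vanishes at exactly one vector $w_\ell\in\cP$. There $\partial^{\pm}|\ell|=1$, and elsewhere $|\ell|$ is flat.

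\begin{Lemma}\label{lem:Al}
For each primitive $\ell\in L$ there exists $A_\ell\in S$ such that $N(A_\ell)=[-\ell,\ell]$, and the top term of $A_\ell$ at $w_\ell$ lies in $\F z+\F z^{-1}$.
\end{Lemma}

\begin{proof}
Put $h=|\ell|$. Since $\kappa_w(h)=\bk_w(h)+n_wh(w)\ge0$, Lemma~\ref{lem:PL}$(ii)$ gives the dimension of the space of $f\in T$ with $h_f\le h$. On this space, \eqref{eq:div} imposes at most $\sum_{j=1}^{h(w)}jn_w=\frac12n_wh(w)(h(w)+1)$ linear conditions at $w$. So its intersection with $S$ has dimension at least
\[
1+\tfrac12\sum_{w\in\cP}\bk_w(h)\bigl(h(w)+1\bigr)=2 .
\]
Take a nonscalar element of the intersection. Its polygon is a nonzero symmetric lattice polygon in $[-\ell,\ell]$, and so equals $[-\ell,\ell]$. Its top term at $w_\ell$ is a combination of $z,1,z^{-1}$. Subtracting a scalar removes the middle term.
\end{proof}

We choose these elements so that $A_{-\ell}=A_\ell$. For a centrally symmetric lattice polygon $N$, let $S(N)$ be the subspace consisting of $0$ and the $s\in S$ with $N(s)\subseteq N$.

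\begin{Lemma}\label{lem:basis}
The space $S(N)$ has a basis consisting of $1$ and the powers $A_\ell^n$, where $\pm\ell$ is primitive, $n\ge1$ and $n\ell\in N$.
\end{Lemma}

\begin{proof}
Fix an irrational $w$ and a lift of it to $\mathcal U$. The exponent at $w$ of a nonzero $s\in S(N)$ is a lattice point of $N$ that is nonnegative at this lift. Each such point is the exponent of exactly one of the listed elements. So these elements are independent, and we can reduce $s$ to zero by cancelling top terms.
\end{proof}

\begin{Lemma}\label{lem:rel}
Let $\ell_1,\ell_2\in L$ satisfy $\det(\ell_1,\ell_2)=-1$, and put $\ell_3=-\ell_1-\ell_2$. Then
\[
qA_{\ell_1}A_{\ell_2}-q^{-1}A_{\ell_2}A_{\ell_1}=\xi A_{\ell_3}+\eta
\]
for some $\xi,\eta\in\F$ with $\xi\ne0$.
\end{Lemma}

\begin{proof}
Write $A,B,C$ for $A_{\ell_1},A_{\ell_2},A_{\ell_3}$, and put $F=qAB-q^{-1}BA$. Apply Lemma~\ref{lem:basis} to the parallelogram with vertices $\pm\ell_1\pm\ell_2$. We find that
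\[
F=\xi C+\xi'A_{\ell_1-\ell_2}+\xi_1A+\xi_2B+\eta
\]
with scalar coefficients.

At an irrational point where $\ell_1>0>\ell_2$, the exponents of $A,B$ are $\ell_1,-\ell_2$. By \eqref{eq:comm}, $\lt(BA)=q^2\lt(AB)$. So the terms of exponent $\ell_1-\ell_2$ cancel in $F$, and $\xi'=0$. At an irrational point where $\ell_1,\ell_2>0$, we have instead $\lt(BA)=q^{-2}\lt(AB)$. So $\lt F=(q-q^{-3})\lt(AB)$ has exponent $\ell_1+\ell_2$, and $\xi\ne0$.

Now work at $w=w_{\ell_1}$, where $A,B,C$ have degrees $0,1,1$. Put $a(z)=\lt_wA$. The functions $|\ell_2|$ and $|\ell_3|$ are flat at $w$. By \eqref{eq:bk}, each of $\lt_wB$ and $\lt_wC$ is a monomial in $z$ times $p_wt$. Near $w$ these two functions differ by $\pm\ell_1$, so $\lt_wC$ is a scalar multiple of $z^{\pm1}\lt_wB$. The part of $F$ of degree $1$ is
\[
\bigl(qa(z)-q^{-1}a(q^2z)\bigr)\lt_wB ,
\]
and $a$ has no constant term. Therefore $\xi_2=0$. The same argument at $w_{\ell_2}$ gives $\xi_1=0$.
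\end{proof}

\begin{Theorem}\label{thm:AW}
The algebra $S$ of a half-turn seed is a special Askey--Wilson algebra.
\end{Theorem}

\begin{proof}
Keep the notation $\ell_i$, $A,B,C$ of Lemma~\ref{lem:rel}. We have $\det(\ell_2,\ell_3)=\det(\ell_3,\ell_1)=-1$, so that lemma applies to all three cyclic shifts. Since $\F$ is algebraically closed, we can rescale $A,B,C$ so that all three coefficients $\xi$ equal $-(q^2-q^{-2})$. Then \eqref{eq:AW} holds with scalars in place of $\alpha,\beta,\gamma$. We obtain a homomorphism $\vartheta:\Delta\to S$.

The element $\vartheta(\Omega)$ commutes with $A$ and $B$. If it is nonzero, then by \eqref{eq:comm} its exponent at every irrational point is parallel to both $\ell_1$ and $\ell_2$, and hence is zero. So $\vartheta(\Omega)$ is a scalar, and $\vartheta$ factors through a special Askey--Wilson algebra. By \cite[Theorem~7.5]{Ter}, the elements $A^iB^jC^k\Omega^l\alpha^r\beta^s\gamma^t$ with $ijk=0$ form a basis for $\Delta$. It therefore suffices to show that
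\begin{equation}\label{eq:mono}
A^iB^jC^k,\qquad i,j,k\ge0,\qquad ijk=0
\end{equation}
is a basis for $S$.

Let $\Theta$ be the hexagon with vertices $\pm\ell_1,\pm\ell_2,\pm\ell_3$, and let $n\ge1$. Suppose $i+j=n$. The polygon $N(A^iB^j)$ lies in $n\Theta$, and meets the boundary of $n\Theta$ only at its two vertices $\pm(i\ell_1-j\ell_2)$. So modulo $S((n-1)\Theta)$, the element $A^iB^j$ is a nonzero multiple of the basis element of Lemma~\ref{lem:basis} attached to these vertices. The same holds for $B^jC^k$ and $\pm(j\ell_2-k\ell_3)$, and for $A^iC^k$ and $\pm(i\ell_1-k\ell_3)$. In this way the elements \eqref{eq:mono} of total degree $n$ correspond bijectively to the pairs of opposite lattice points on the boundary of $n\Theta$. By induction, those of total degree at most $n$ form a basis for $S(n\Theta)$.
\end{proof}

The next result shows that these algebras do have large automorphism groups. By \cite[Theorems~3.1, 6.4]{Ter}, the generators $\rho,\sigma$ of $\PSL_2(\Z)$, of orders $3$ and $2$, act on $\Delta$ by
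\[
\rho:(A,B,C)\mapsto(B,C,A),\qquad \sigma:(A,B,\gamma)\mapsto(B,A,\gamma).
\]
They permute $\alpha,\beta,\gamma$ and fix $\Omega$. Let $\Gamma$ be the subgroup of index $6$ that fixes $\alpha,\beta,\gamma$. It acts on every special Askey--Wilson algebra.

\begin{Proposition}\label{prop:conv}
The algebra $S$ of a half-turn seed is a Laurent order, and $\Gamma$ acts faithfully on $S$.
\end{Proposition}

\begin{proof}
The algebra $S$ is finitely generated by Theorem~\ref{thm:AW}. Let $d\in\{x,y\}$ and $s\in S(n\Theta)$. At each $w$ with $n_w\ne0$, the element $ds$ has $O(n)$ coefficients of positive degree. For each of them, \eqref{eq:div} imposes a bounded number of linear conditions on $s$, because $s$ itself satisfies \eqref{eq:div}. But $\dim S(n\Theta)$ grows quadratically. So $ds\in S$ for some nonzero $s\in S$. Hence $S$ generates $D$, and is an order.

Say that a homomorphism $\vartheta':\Delta\to S$ has \emph{type} $\pm(\ell_1,\ell_2)$, where $\det(\ell_1,\ell_2)=-1$, if it sends $\alpha,\beta,\gamma$ to scalars and $A,B,C$ to nonzero multiples of $A_{\ell_1},A_{\ell_2},A_{\ell_1+\ell_2}$. Then $\vartheta'\rho$ has type $\pm(\ell_2,-\ell_1-\ell_2)$. By \eqref{eq:AW} and Lemma~\ref{lem:rel} we have $\vartheta'\sigma(C)=\xi A_{\ell_1-\ell_2}+\eta$ with $\xi\ne0$. Apply $\vartheta'\sigma$ to the first relation in \eqref{eq:AW}, and use Lemma~\ref{lem:rel} again. The coefficient of $A_{\ell_1}$ shows that $\eta=0$. So $\vartheta'\sigma$ has type $\pm(\ell_2,-\ell_1)$.

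These two changes of basis are the standard generators of $\PSL_2(\Z)$, which acts freely on bases up to sign. So $\vartheta g\ne\vartheta$ for $1\ne g\in\PSL_2(\Z)$.
\end{proof}

\begin{Note}
For the seeds of Example~\ref{ex}, each of $A,B,C$ can be taken to be a Laurent polynomial with at most five terms. Expressions of this kind, in quantum shear coordinates, were given by Chekhov and Mazzocco \cite{CM}.
\end{Note}

\section{The characterization}

We are ready for the main result.

\begin{Theorem}\label{thm:main}
Let $R$ be a Laurent order such that $\Aut(R)$ is not virtually solvable, and suppose $R\ne T$. Then $T$ contains a special Askey--Wilson algebra $S$ for which the following hold.
\begin{enumerate}
\item[$(i)$] $R$ and $S$ are equivalent orders.
\item[$(ii)$] There is a nonzero right ideal $M$ of $S$ and an embedding of $R$ into $\End_S(M)$ with finite-dimensional cokernel. Every automorphism of $R$ extends to $\End_S(M)$.
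\item[$(iii)$] There is a homomorphism $\Aut(R)\to\PSL_2(\Z)$ whose kernel embeds in $\Z_2\times\Z_2$.
\end{enumerate}
If $R$ is simple, then $R\cong\End_S(M)$.
\end{Theorem}

\begin{proof}
By Corollary~\ref{cor:mobile}, $R$ is mobile. Take a seed of $R$, with algebra $S$. By Lemma~\ref{lem:central} its monodromy is $\pm1$, and by Theorem~\ref{thm:mobile}$(iv)$ some $n_w$ is nonzero. So it is a half-turn seed by Lemma~\ref{lem:angle}. By Theorem~\ref{thm:AW}, $S$ is a special Askey--Wilson algebra. Now $(i)$ and $(ii)$ follow from Theorem~\ref{thm:mobile}. If $R$ is simple, then the ideal $I$ of Lemma~\ref{lem:E} contains $1$, so $R=E$.

$(iii)$ The lifts of an element of $G=\Aut(R)$ act on $L$ with determinant $1$, and agree up to sign. This gives a homomorphism $G\to\PSL(L)$. Since $\Phi$ identifies $\R^2$ with $L_\R^*/\pm1$, the kernel is $K$.

Let $g\in K$. At each irrational point of $\mathcal U$, the automorphism $g$ multiplies top terms by a character $\chi$ of the lattice of exponents, which we identify with $L$. This character is determined by the top terms of $gx$ and $gy$, so it is constant near the point. Next consider $w\in\cP$. Near $w$, the functions $h_z$ and $h_{\varphi_wt}$ are flat and give a basis of $L$. By Lemma~\ref{lem:normal}, \eqref{eq:transport} and the uniqueness in Lemma~\ref{lem:frame}, $g$ multiplies the top terms of $z$ and $\varphi_wt$ at $w$ by monomials in $z$. These monomials are scalars, because $g$ preserves all degrees. So $\chi$ is the same on both sides of $w$.

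Therefore $\chi$ is constant on $\mathcal U$. It is then invariant under $\mu=-1$, so its values are $\pm1$. By Lemma~\ref{lem:K}, the homomorphism $g\mapsto\chi$ is injective.
\end{proof}

We finish with two consequences. The first is a converse to the modular symmetry found in \cite{Ter}.

\begin{Corollary}
Suppose $\PSL_2(\Z)$ acts faithfully by automorphisms on a Laurent order $R$. Then $R$ is equivalent to a special Askey--Wilson algebra, and all the conclusions of Theorem~\ref{thm:main} hold.
\end{Corollary}

\begin{proof}
The group $\PSL_2(\Z)$ is not virtually solvable, so we need only exclude $R=T$. The units of $T$ are the nonzero multiples of monomials. So $\Aut(T)$ acts linearly on $\R^2$, and this gives a homomorphism to $\SL_2(\Z)$ with abelian kernel. The group $\PSL_2(\Z)$ has no nontrivial abelian normal subgroup, so it would embed in $\SL_2(\Z)$. This is impossible, since the only involution in $\SL_2(\Z)$ is central.
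\end{proof}

\begin{Corollary}
The automorphism group of a Laurent order is virtually solvable or contains a free group of rank two.
\end{Corollary}

\begin{proof}
If it is not virtually solvable, then it maps with abelian kernel to $\SL_2(\Z)$ or $\PSL_2(\Z)$. These groups are virtually free, so the image contains a free group of rank two. Lift its generators.
\end{proof}

\section{Problems for further study}

The following questions are left open by our results.

\begin{Problem}
Determine the special Askey--Wilson algebras $S$ and right ideals $M$ for which the automorphism group of $\End_S(M)$ is not virtually solvable. For the quantum torus, the analogous groups are described in \cite{BRT}.
\end{Problem}

\begin{Problem}
Extend Theorem~\ref{thm:main} to finitely generated orders in $D$ of quadratic growth that are not contained in a quantum torus. The function $\varphi_w$ may then have negative total order on a coset of $q^{2\Z}$.
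\end{Problem}

\begin{Problem}
Is every Laurent order, mobile or not, equivalent to a subalgebra of $T$ defined by conditions of the form \eqref{eq:div} together with finitely many inequalities $\deg_w\le0$?
\end{Problem}

\begin{Problem}
Find the analog of Theorem~\ref{thm:main} when $q$ is a root of unity. In that case Lemma~\ref{lem:val} fails.
\end{Problem}

\begin{Problem}
Characterize the higher rank Askey--Wilson algebras, among orders in quantum tori of higher rank, by their braid group symmetry.
\end{Problem}

\end{document}
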